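# A Short Proof of the 4n/3 Ordinal Guarantee for Maximin Share

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to divide indivisible goods among $n$ agents with additive valuations. An agent's 1-out-of-$d$ maximin share (MMS) is the value she can secure by splitting the goods into $d$ bundles and keeping the worst one. Akrami, Garg, Sharma, and Taki proved, through a long case analysis, that a bag-filling algorithm gives every agent this share for $d=4\lceil n/3\rceil$.

We replace that analysis with one weight function and three short lemmas. The proof works for every integer $d\ge(4n-1)/3$, so it also improves the guarantee to $d=\lfloor(4n+1)/3\rfloor$. By an example of the same authors, this value is exact for the algorithm for every $n\ge2$.

## 1 Introduction

A basic task in fair division is to share a set $M$ of $m$ indivisible goods among a set $N$ of $n$ agents. Each agent $i$ has a nonnegative additive valuation $v_i$. Since goods cannot be cut, an agent cannot always be given a $1/n$ fraction of her total value. The *maximin share* of Budish [Bud11] is a benchmark that takes this into account. Writing $\Pi_d(M)$ for the set of partitions of $M$ into $d$ possibly empty bundles, let

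$$\mathrm{MMS}_i^d(M):=\max_{(P_1,\dots,P_d)\in\Pi_d(M)}\ \min_j\ v_i(P_j).$$

An allocation is *1-out-of-$d$ MMS* if every agent $i$ values her bundle at least $\mathrm{MMS}_i^d(M)$. Such an allocation may fail to exist for $d=n$ [KPW18], so one asks how much larger $d$ has to be.

**1-out-of-$d$ MMS.** Existence was established for $d=2n-2$ [AS22], for $d=\lceil 3n/2\rceil$ [HS21], and for $d=\lfloor 3n/2\rfloor$ [HSS22]. Akrami, Garg, Sharma, and Taki [AGST23] then reached $d=4\lceil n/3\rceil$. We give a short proof of their theorem, in a slightly stronger form.

**Theorem 1.** *For every integer $d\ge(4n-1)/3$, every instance with $n$ agents has a 1-out-of-$d$ MMS allocation. In particular, this holds for $d=4\lceil n/3\rceil$.*

The smallest admissible $d$ is $\lfloor(4n+1)/3\rfloor$, which is less than $4\lceil n/3\rceil$ unless $3$ divides $n$. For $n=4$ it equals $5$, so Theorem 1 also contains the recent four-agent theorem of Schwerdtfeger [Sch26].

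The algorithm we use is that of [AGST23], and our contribution is its analysis. The original analysis has two main cases. Each of them sorts the bags into groups, bounds the sizes of the groups, and needs its own counting lemma about the placement of goods in an MMS partition. We instead give each good a weight and compare two bounds on the total weight. All we use about an MMS partition is that it consists of $d$ disjoint acceptable bundles. We do not need to normalize these bundles to equal value or to fill the bags in a particular order.

The same lemmas give a polynomial-time algorithm (Section 3.5). They also apply when the agents are ranked by priority, a setting introduced in [AGST23]. We do not revisit the multiplicative guarantees proved there for this setting, but we obtain an ordinal one (Section 4).

**Theorem 2.** *Let $d_i:=n+\lceil(i-1)/3\rceil$. Every instance with agents $1,\dots,n$ has an allocation that gives each agent $i$ value at least $\mathrm{MMS}_i^{d_i}(M)$.*

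### 1.1 Further Related Work

Ezra and Garbuz [EG26] proved that $d=n+O(\sqrt{n\log n})$ suffices, using a more elaborate rounding argument. This is much stronger than Theorem 1 for large $n$. It does not cover all $n$: with the constants stated there, it reaches the ratio $4/3$ only once $d$ exceeds $10^5$.

For identical valuations, the problem is closely related to bin covering, where asymptotic $3/4$-approximations are classical [AJKL84, CFLZ99]. Hosseini, Searns, and Segal-Halevi [HSS22] applied bin-covering techniques to ordinal MMS.

Weighting arguments are a standard tool in bin packing [JDUGG74], and Qin [Qin26] recently used one to bound the MMS guarantee of EFX allocations. Our weight function is a form of the mixed-integer rounding function from integer programming [NW90], and Lemma 2 is the corresponding rounding inequality. Related functions for packing problems are surveyed in [CAV10]. The step that we believe to be new is choosing the parameter of this function from the initial bags, so that one function bounds all bags at once.

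## 2 Preliminaries

Let $[t]:=\{1,\dots,t\}$. We take $N=[n]$ and $M=[m]$, and write $v_i(g)$ for $v_i(\{g\})$. An allocation is a partition $(X_1,\dots,X_n)$ of $M$. It is enough to find disjoint bundles of the required values, since leftover goods can be given to anyone. We assume $m\ge 2n$, since adding goods of value zero changes no share.

**Definition 1.** An instance is *ordered* if $v_i(1)\ge v_i(2)\ge\dots\ge v_i(m)$ for every agent $i$.

The following standard reduction [BL16, BK20] lets us consider only ordered instances. Appendix A contains its proof.

**Lemma 1.** *Let $v_i'(j)$ be the $j$-th largest of the numbers $v_i(1),\dots,v_i(m)$. For every $d$, the additive valuations $v_i$ and $v_i'$ have the same 1-out-of-$d$ MMS. Moreover, any allocation $X'$ can be turned in polynomial time into an allocation $X$ with $v_i(X_i)\ge v_i'(X_i')$ for all $i$.*

Given thresholds $\tau_1,\dots,\tau_n\ge0$, agent $i$ *likes* a set $S$ of goods if $v_i(S)\ge\tau_i$.

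## 3 1-out-of-⌊(4n+1)/3⌋ MMS Algorithm

### 3.1 Technical Overview

The algorithm pairs the $2n$ most valuable goods into $n$ bags. It then adds goods to each bag until some agent takes it. If an agent is left without a bag, we construct weights on the goods such that

- every set she likes weighs at least $3$,
- every bag she does not like weighs less than $3$, and
- every bag weighs at most $4$.

Her MMS partition then shows that the total weight is at least $3d$, while the bags show that it is less than $4n-1$.

Weights proportional to values do not work. With threshold $1$, a bag holding goods worth almost $1$ and almost $1/2$ would weigh almost $4.5$. We therefore give large goods a discount: value can be paid for at a fixed rate, or in whole blocks of size $h$ that cost $1$ each. The proof rests on the choice of $h$.

### 3.2 Algorithm

The initial bags, which go back to Garg and Taki [GT21], are

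$$B_k:=\{k,\ 2n+1-k\}\qquad\text{for }k\in[n].$$

An agent is *waiting* if she has not yet received a bag.

> **Algorithm 1** (bag filling [AGST23]).
>
> **Input:** an ordered instance with $m\ge2n$, and thresholds $\tau_1,\dots,\tau_n$.
>
> Set $U:=\{2n+1,\dots,m\}$. For $k=1,\dots,n$:
>
> 1. Set $\hat B_k:=B_k$.
> 2. While $U\neq\emptyset$ and no waiting agent likes $\hat B_k$, move any good from $U$ to $\hat B_k$.
> 3. If some waiting agent likes $\hat B_k$, give it to one such agent.

From now on, $\hat B_k$ denotes the final content of the $k$-th bag. By Lemma 1, Theorem 1 follows from the next statement.

**Theorem 3.** *If $3d\ge4n-1$ and $\tau_i=\mathrm{MMS}_i^d(M)$ for all $i$, then Algorithm 1 gives every agent a bag she likes.*

We need only the following facts about a run. They hold for arbitrary thresholds, as do the three lemmas below.

**Observation 1.** *Suppose that agent $i$ receives no bag. Then:*

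1. *The bags $\hat B_1,\dots,\hat B_n$ partition $M$, and at least one of them is not liked by $i$.*
2. *If $\hat B_k\ne B_k$ and $g$ is the last good added to it, then $g>2n$ and $i$ does not like $\hat B_k\setminus\{g\}$.*

*Proof.* Agent $i$ is waiting throughout. There are as many bags as agents, so some bag is given to nobody. Agent $i$ does not like this bag, and its filling stopped because $U$ was empty. This proves the first part. The second part follows from the loop condition in Step 2. ∎

### 3.3 Weighting the Goods

Fix an agent $i$ for whom there is an initial bag that she does not like. Then $\tau_i>0$. Define an additive valuation $v$ by

$$v(g):=\min\bigl(1,\ v_i(g)/\tau_i\bigr).$$

We have $1\ge v(1)\ge\dots\ge v(m)$, and $i$ likes a set $S$ if and only if $v(S)\ge1$.

For $k\in[n]$, let

$$h_k:=\max\bigl(v(k)/2,\ v(2n+1-k)\bigr).$$

Among the indices $k$ with $v(B_k)<1$, let $p$ be one that minimizes $h_k$. Since $v(p)\ge v(2n+1-p)$, we have $h_p\le v(B_p)/2<1/2$. Set

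$$h:=\max(h_p,\ 1/3)\qquad\text{and}\qquad c:=1-2h,\qquad\text{so that}\qquad 0<c\le h.$$

**Definition 2.** The *weight* of a good $g$ is

$$w(g):=\min_{r\in\{0,1,2,3\}}\left(r+\frac{\max\bigl(0,\ v(g)-rh\bigr)}{c}\right),\tag{1}$$

and the weight of a set $S$ is $w(S):=\sum_{g\in S}w(g)$.

**Lemma 2.** *If $v(S)\ge1$, then $w(S)\ge3$.*

**Lemma 3.** *If $v(S)<1$ and $S\supseteq B_k$ for some $k\in[n]$, then $w(S)<3$.*

**Lemma 4.** *If agent $i$ receives no bag, then $w(\hat B_k)\le4$ for all $k\in[n]$.*

We first deduce the theorem and then prove the lemmas.

*Proof of Theorem 3.* Suppose that agent $i$ receives no bag. By Observation 1(1), there is a bag $\hat B_f$ that she does not like. She does not like $B_f$ either, so her weights are defined. Lemma 3 gives $w(\hat B_f)<3$, and Lemma 4 bounds the other bags. Since the bags partition $M$,

$$w(M)=\sum_{k=1}^n w(\hat B_k)<3+4(n-1)=4n-1.\tag{2}$$

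On the other hand, $\tau_i=\mathrm{MMS}_i^d(M)$, so $M$ can be partitioned into $d$ sets that $i$ likes. By Lemma 2, $w(M)\ge3d\ge4n-1$, which contradicts (2). ∎

#### 3.3.1 Proofs of Lemmas 2–4

*Proof of Lemma 2.* For each $g\in S$, choose an $r$ attaining the minimum in (1), and let $R$ be the sum of these integers. If $R\ge3$, then $w(S)\ge R\ge3$. If $R\le2$, then

$$
\begin{aligned}
w(S)&\ge R+\frac{1-Rh}{c} &&(v(S)\ge1)\\
&=R+1+(2-R)\frac hc &&(1=c+2h)\\
&\ge3. &&(h\ge c)\qquad\blacksquare
\end{aligned}
$$

*Proof of Lemma 3.* If $h=1/3$, then $c=1/3$, and taking $r=0$ for every good gives $w(S)\le3v(S)<3$.

Otherwise $h=h_p$. Since $v(B_k)\le v(S)<1$, the choice of $p$ gives $h_k\ge h$. So either $v(k)\ge2h$, or both goods of $B_k$ have value at least $h$. In the first case, take $r=2$ for good $k$. In the second, take $r=1$ for both goods of $B_k$. Take $r=0$ for all other goods of $S$. These integers sum to $2$, and each satisfies $rh\le v(g)$ for its good $g$. Hence

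$$w(S)\le2+\frac{v(S)-2h}{c}<2+\frac{1-2h}{c}=3.\qquad\blacksquare$$

*Proof of Lemma 4.* By (1), a good of value at most $rh$ weighs at most $r$, for $r\in\{1,2,3\}$. We have $v(1)\le1\le3h$. Since $h_p\le h$, we also have $v(p)\le2h$ and $v(2n+1-p)\le h$. As $v$ is non-increasing,

$$w(g)\le3\ \text{ for all }g,\qquad w(g)\le2\ \text{ for }g\ge p,\qquad w(g)\le1\ \text{ for }g\ge2n+1-p.$$

Thus $w(B_k)\le3+1$ for $k\le p$, and $w(B_k)\le2+2$ for $k>p$. This covers every bag with $\hat B_k=B_k$.

For any other bag, let $g$ be the last good added. By Observation 1(2), $g>2n$ and $v(\hat B_k\setminus\{g\})<1$. The first inequality gives $w(g)\le1$. The second gives $w(\hat B_k\setminus\{g\})<3$ by Lemma 3. ∎

This completes the proof of Theorem 1.

### 3.4 Tight Example

An instance from [AGST23] shows that the condition $3d\ge4n-1$ in Theorem 3 cannot be relaxed for any $n\ge2$. Let $d=\lfloor(4n-2)/3\rfloor$, the largest integer that violates the condition, and let $m=3d-n+1$. Every agent values good $j$ at $\frac23-\frac{\lceil j/2\rceil}{3n}$ if $j\le2n$, and at $\frac13$ otherwise.

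The pairs $\{j,2n-1-j\}$ for $j\in[n-1]$ have value $1$. The other $3(d-n+1)$ goods have value $1/3$ each. Hence the 1-out-of-$d$ MMS is $1$. Each initial bag has value $1-\frac1{3n}$ and so needs another good, but only $m-2n\le n-1$ goods are available.

### 3.5 Computing the Thresholds

MMS values are NP-hard to compute, but the algorithm does not need them exactly.

**Corollary 1.** *For integer valuations given in binary, an allocation as in Theorem 1 can be computed in polynomial time.*

*Proof.* The weights of agent $i$ depend only on $n$, $v_i$, and her threshold. Call an integer $\tau\ge0$ *safe* for $i$ if, with $\tau_i=\tau$, either she likes all initial bags or her weights satisfy $w(M)\ge4n-1$. This can be tested in polynomial time.

The derivation of (2) holds for arbitrary thresholds, so an agent with a safe threshold receives a bag she likes. In particular, $v_i(M)+1$ is not safe. By Lemma 2, every integer $\tau$ with $0\le\tau\le\mathrm{MMS}_i^d(M)$ is safe.

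Bisect the interval $[0,v_i(M)+1]$, keeping the lower endpoint safe and the upper endpoint unsafe. This finds a safe $\tau_i$ such that $\tau_i+1$ is unsafe. Then $\mathrm{MMS}_i^d(M)<\tau_i+1$, so $\tau_i\ge\mathrm{MMS}_i^d(M)$ by integrality. Run Algorithm 1 with these thresholds and apply Lemma 1. ∎

## 4 Ordinal MMS with Agent Priority Ranking

So far we applied Lemma 3 to only one final bag. If ties are broken by priority, it applies to more of them.

*Proof of Theorem 2.* By Lemma 1, assume that the instance is ordered. Run Algorithm 1 with $\tau_i=\mathrm{MMS}_i^{d_i}(M)$. In Step 3, always choose the eligible agent with the smallest index.

Suppose that agent $i$ receives no bag. Every final bag she likes went to one of the agents $1,\dots,i-1$, so there are at most $i-1$ such bags. Each weighs at most $4$ by Lemma 4. There is at least one other bag, and all other bags weigh less than $3$ by Lemma 3. Therefore

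$$w(M)<3n+(i-1)\le3d_i.$$

But Lemma 2, applied to her MMS partition into $d_i$ bundles, gives $w(M)\ge3d_i$. This is a contradiction. ∎

## References

[AGST23] H. Akrami, J. Garg, E. Sharma, and S. Taki. Improving approximation guarantees for maximin share. arXiv:2307.12916, 2023.

[AJKL84] S. F. Assmann, D. S. Johnson, D. J. Kleitman, and J. Y.-T. Leung. On a dual version of the one-dimensional bin packing problem. *Journal of Algorithms* 5, 1984.

[AS22] E. Aigner-Horev and E. Segal-Halevi. Envy-free matchings in bipartite graphs and their applications to fair division. *Information Sciences* 587, 2022.

[BK20] S. Barman and S. K. Krishnamurthy. Approximation algorithms for maximin fair division. *ACM Transactions on Economics and Computation* 8, 2020.

[BL16] S. Bouveret and M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems* 30, 2016.

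[Bud11] E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy* 119, 2011.

[CAV10] F. Clautiaux, C. Alves, and J. Valério de Carvalho. A survey of dual-feasible and superadditive functions. *Annals of Operations Research* 179, 2010.

[CFLZ99] J. Csirik, J. B. G. Frenk, M. Labbé, and S. Zhang. Two simple algorithms for bin covering. *Acta Cybernetica* 14, 1999.

[EG26] T. Ezra and T. Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.

[GT21] J. Garg and S. Taki. An improved approximation algorithm for maximin shares. *Artificial Intelligence* 300, 2021.

[HS21] H. Hosseini and A. Searns. Guaranteeing maximin shares: Some agents left behind. In *IJCAI*, 2021.

[HSS22] H. Hosseini, A. Searns, and E. Segal-Halevi. Ordinal maximin share approximation for goods. *Journal of Artificial Intelligence Research* 74, 2022.

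[JDUGG74] D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey, and R. L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. *SIAM Journal on Computing* 3, 1974.

[KPW18] D. Kurokawa, A. D. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. *Journal of the ACM* 65, 2018.

[NW90] G. L. Nemhauser and L. A. Wolsey. A recursive procedure to generate all cuts for 0–1 mixed integer programs. *Mathematical Programming* 46, 1990.

[Qin26] Q. Qin. Tight maximin share guarantees of EFX and PMMS. arXiv:2608.30267, 2026.

[Sch26] C. Schwerdtfeger. 1-out-of-5 maximin-share allocations always exist for four agents. arXiv:2607.18139, 2026.

## A Missing Proof of Section 2

*Proof of Lemma 1.* The valuation $v_i'$ is obtained from $v_i$ by permuting the goods, which changes none of agent $i$'s shares.

Given $X'$, process $j=1,\dots,m$ in order. At step $j$, the agent $i$ with $j\in X_i'$ takes a remaining good of largest $v_i$-value. Only $j-1$ goods have been taken, so one of her $j$ best goods is still available, and she gains at least $v_i'(j)$. Let $X_i$ be the set of goods she takes. Summing over $j\in X_i'$ gives $v_i(X_i)\ge v_i'(X_i')$. ∎
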